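\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Lem}{Lemma}
\newtheorem{The}{Theorem}
\theoremstyle{definition}
\newtheorem{prob}{Problem}

\newcommand{\ma}{\mathfrak a}
\newcommand{\mb}{\mathfrak b}
\newcommand{\mj}{\mathfrak j}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mr}{\mathfrak r}
\newcommand{\my}{\mathfrak y}
\newcommand{\A}{\mathrm A}
\newcommand{\B}{\mathrm B}
\newcommand{\C}{\mathrm C}
\newcommand{\G}{\mathrm G}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\bul}{\par\smallskip$\bullet$ }

\title[The mixed commutator formula]{A short proof of the mixed commutator formula in Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula
\[ [E(\Phi,R,\ma),C(\Phi,R,\mb)]=[E(\Phi,R,\ma),E(\Phi,R,\mb)] \]
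for Chevalley groups of rank at least $2$, under the hypotheses of Hazrat,
Vavilov and Zhang. Normality of the elementary subgroup and the absolute
commutator formulae are not assumed. The conjugation and commutator calculus
is replaced by one application of the Chevalley commutator formula, over a
ring in which a variable has iterated square roots. Under the same
hypotheses, the method also yields the version with denominators, with a
bound independent of the ring.
\end{abstract}

\maketitle

\begin{flushright}
{\it It is futile to do with more what can be done with fewer.}\\
William of Ockham
\end{flushright}

\section{Introduction}

Commutator formulae for Chevalley groups over general commutative rings are
usually proved by {\bf localisation and patching}, a method that goes back to
Daniel Quillen and Andrei Suslin \cite{Qu,Sus}. The patching is easy. The
effort goes into controlling the denominators that appear under repeated
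conjugation by root elements. In this paper we arrange the argument so that
no such control is needed, and reprove the following theorem of Roozbeh
Hazrat, Nikolai Vavilov and Zuhong Zhang \cite[Theorem 1]{HVZ}. The weight
lattice is arbitrary, and the notation is explained in \S\S~2, 3.

\begin{The}\label{main}
Let $\ma,\mb$ be ideals of a commutative ring $R$, and let $\Phi$ be a reduced
irreducible root system with $\rk(\Phi)\ge2$. Suppose that
\begin{equation}\tag{$*$}
\begin{gathered}
R\text{ has no residue field }\mathbb F_2,\text{ if }\Phi=\C_2\text{ or }\G_2;\\
c\in c^2R+2cR\text{ for every }c\in R,\text{ if }\Phi=\C_l,\ l\ge2.
\end{gathered}
\end{equation}
Then
\[ [E(\Phi,R,\ma),C(\Phi,R,\mb)]=[E(\Phi,R,\ma),E(\Phi,R,\mb)]. \]
\end{The}

For $\GL(n,R)$ the formula is due to Vavilov and Alexei Stepanov \cite{VS}.
As reported in \cite{HVZ}, essentially the same theorem was obtained earlier
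by You Hong \cite{You}. We know of three approaches to it.

\bul The relative conjugation and commutator calculus of
\cite[\S\S~7--9]{HVZ}, which involves two denominators and a long analysis of
cases.

\bul Reduction to the absolute formula $[E(R),C(R,\mb)]=E(R,\mb)$, as in
\cite[\S~10]{HVZ} and \cite{You}. The reduction uses the three subgroup lemma,
the equality $[E(R),E(R,\ma)]=E(R,\ma)$, and the inclusion
$[G(R,\ma),C(R,\mb)]\le G(R,\ma\mb)$. The main difficulty stays inside the
absolute formula, which rests on the work of Giovanni Taddei and Leonid
Vaserstein \cite{Ta,Va}.

\bul Stepanov's universal localisation \cite{St1,St2}, which treats principal
congruence subgroups. It passes from Tits' inclusion $E(R,t^3R)\le E(tR)$ to
the dilation principle, then to normality of $E(R)$, and then to commutator
formulae by means of generic elements and the splitting principle of Himanee
Apte and Stepanov \cite{AS}.

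\smallskip
Our proof quotes only the Steinberg relations, the Bruhat decomposition, the
openness of the big cell, and the description of the centre. It has three
steps.

\bul Adjoin $Y^{1/2},Y^{1/4},\dots$ to a polynomial ring, and let $\my$ be the
ideal they generate. Any one root subgroup is redundant among the generators
of $E(\my)$. So conjugation of $E(\my)$ by a root element never involves a
pair of opposite roots, and there are no exponents to estimate.

\bul One patching argument gives $[g,x_\alpha(X)]\in E(R[X],\mb[X])$ for all
$g\in C(R,\mb)$. This is obtained directly, with no previous knowledge that
$E(R)$ is normal.

\bul The values of this element at $X=0$ and at $X=a\in\ma$ agree modulo
$[E(R,\ma),E(R,\mb)]$, and the value at $0$ is trivial.

\smallskip
Several ingredients are borrowed. Rewriting a root element in terms of other
roots is the standard device of the subject. Our use of it is closest to the
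\emph{root elimination} in pro-groups of Egor Voronetsky \cite{Vo1,Vo2} and of
Andrei Lavrenov, Sergey Sinchuk and Voronetsky \cite{LSV}. The patching,
including the treatment of zero divisors, is Suslin's; compare
\cite[Lemma 6.2]{AS}. The third step is a direct form of the relative
splitting principle \cite[\S~2]{AS}, and the commutator of a group element
with $x_\alpha(X)$ is used for a similar purpose in \cite{St2}. The level
computation is a condensed form of \cite[Lemma 17]{HVZ}. What we have not found
in the literature is the use of an ordinary ideal $\my$ in place of pro-rings
and estimates, and the resulting direct route to Theorem~\ref{main}.

In \S\S~2, 3 we fix notation, and in \S~4 we compute levels. The first step is
carried out in \S~5 and the other two in \S~6, which completes the proof of
Theorem~\ref{main}. In \S~7 we show that, under $(*)$, the same lemmas give the
more technical Theorem~2 of \cite{HVZ}. Two questions are raised in \S~8.

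\section{Chevalley groups}

All rings are commutative with $1$. Fix a Chevalley--Demazure group scheme $G$
of type $\Phi$, with split maximal torus $T$ and root elements $x_\alpha(a)$,
and a closed embedding of $G$ in a general linear group. From now on $\Phi$ is
omitted from the notation. The root elements over $R$ generate the elementary
subgroup $E(R)$.

We write ${}^xy=xyx^{-1}$ and $[x,y]=xyx^{-1}y^{-1}$. The identity
$[g,yz]=[g,y]\cdot{}^y[g,z]$ has the following consequence.

\smallskip
(C) If $N\unlhd F$ are subgroups of a group, and $g$ is any element of that
group, then $\{y\in F\mid [g,y]\in N\}$ is a subgroup.

\smallskip
The following standard facts are all that we use about $G$.

\smallskip
(G1) The maps $x_\alpha$ are additive, and
${}^hx_\alpha(a)=x_\alpha(\alpha(h)a)$ for $h\in T(R)$. For $\gamma+\delta\ne0$
one has the Chevalley commutator formula
\[ [x_\gamma(u),x_\delta(v)]=\prod_{i,j>0,\ i\gamma+j\delta\in\Phi}
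x_{i\gamma+j\delta}(N_{\gamma\delta ij}u^iv^j), \]
with integer constants, the factors being ordered by increasing $i+j$. Here
$N_{\gamma\delta i1}=\pm\binom{p+i}{i}$, where $p$ is maximal with
$\delta-p\gamma\in\Phi$. In particular, $N_{\gamma\delta i1}=\pm1$ if
$\delta-\gamma\notin\Phi$. See \cite[\S\S~4.3, 5.2]{Ca}.

\smallskip
(G2) Multiplication identifies the product of the negative root subgroups, the
torus $T$, and the positive root subgroups with an open subscheme $\Omega$ of
$G$, the big cell. For a field $k$, the Bruhat decomposition gives
$G(k)=E(k)T(k)$. See \cite[II.1.9]{Ja}.

\smallskip
(G3) For every ring $R$, the centre of $G(R)$ consists of those $h\in T(R)$
for which $\alpha(h)=1$ for all $\alpha\in\Phi$. See \cite{AH} or
\cite[Theorem 1]{KS}. This serves only to identify the abstract centre, which
enters the definition of $C(R,\mb)$, with the scheme-theoretic one.

\section{Relative elementary subgroups and congruence subgroups}

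For an ideal $\ma$ of $R$, let $E(\ma)$ be the subgroup generated by all
$x_\alpha(a)$ with $a\in\ma$. For ideals $\ma\subseteq\mr$, let $E(\mr,\ma)$ be
the normal closure of $E(\ma)$ in $E(\mr)$. The case $\mr=R$ gives the relative
elementary subgroup $E(R,\ma)$.

The kernel of $G(R)\to G(R/\mb)$ is denoted by $G(R,\mb)$, and the preimage of
the centre of $G(R/\mb)$ by $C(R,\mb)$. Both are normal in $G(R)$ and contain
$E(R,\mb)$.

By a \emph{basic element of level $\mb$} we mean either a root element
$x_\beta(b)$ with $b\in\mb$, or an element $h\in T(R)$ with
$\gamma(h)\equiv1\pmod\mb$ for all $\gamma\in\Phi$. The first lemma is the
familiar Gauss decomposition.

\begin{Lem}\label{gauss}
Let $g\in C(R,\mb)$, let $\mm$ be a maximal ideal of $R$, and put $S=R_\mm$. The
image of $g$ in $G(S)$ is a product of basic elements of level $\mb S$.
\end{Lem}

\begin{proof}
Since $\Omega$ is open and $S$ is local, an element of $G(S)$ lies in $\Omega(S)$
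as soon as its reduction lies in $T(R/\mm)$.

Let $\mb\subseteq\mm$. By (G3), modulo $\mb S$ the element $g$ belongs to the
torus, and all roots take the value $1$ on it. So $g\in\Omega(S)$. By uniqueness
of the factorisation in $\Omega(S/\mb S)$, its factors are basic of level $\mb S$.

Let $\mb\not\subseteq\mm$, so that $\mb S=S$. By (G2) there is $u\in E(S)$ such
that $ug$ reduces into $T(R/\mm)$. Then $g\in u^{-1}\Omega(S)$, as required.
\end{proof}

\section{Levels of mixed commutators}

Condition $(*)$ enters the proof only through the next lemma.

\begin{Lem}\label{level}
If $R$ satisfies $(*)$, then $E(\ma\mb)\le[E(\ma),E(\mb)]$.
\end{Lem}

\begin{proof}
Put $K=[E(\ma),E(\mb)]$. We show that $x_\alpha(ab)\in K$ for all
$\alpha\in\Phi$, $a\in\ma$ and $b\in\mb$.

\bul If $\alpha$ lies in a closed subsystem of type $\A_2$, then
$x_\alpha(\pm ab)=[x_\gamma(a),x_\delta(b)]$ for suitable $\gamma,\delta$. This
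leaves the short roots of $\B_l$ and $\G_2$, and the long roots of $\C_l$.

\bul In these three types, take a short root $\gamma$ and a long root $\delta$
at an obtuse angle. Then
\[ z(a,b)=x_{\gamma+\delta}(\pm ab)\,x_{2\gamma+\delta}(\pm a^2b)\in K, \]
with the signs given by (G1). Indeed, $z(a,b)$ equals
$[x_\gamma(a),x_\delta(b)]$ up to two long root factors in type $\G_2$, and
these lie in $K$ by the first item.

We claim that both factors of $z(a,b)$ lie in $K$. It suffices to treat one of
them. In rank at least $3$, one is covered by the first item. In rank $2$, for
every $c\in R$ we have
\[ z(a,cb)^{-1}z(ca,b)=x_{2\gamma+\delta}\big(\pm(c^2-c)a^2b\big)\in K. \]
As $R$ has no residue field $\mathbb F_2$, we can write
$1=\sum r_i(c_i^2-c_i)$. Substituting $(c_i,r_ib)$ for $(c,b)$ and multiplying,
we get the claim. Every short root has the form $\gamma+\delta$, so the short
roots are settled.

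\bul A long root of $\C_l$ has the form $\alpha=2\gamma+\delta$. We know that
$x_\alpha(a^2b)\in K$, and also
$x_\alpha(\pm2ab)=[x_\gamma(a),x_{\gamma+\delta}(b)]\in K$. By $(*)$ we have
$a=a^2r+2ar'$ with $r,r'\in R$. Hence
$x_\alpha(ab)=x_\alpha(a^2\cdot rb)\,x_\alpha(2a\cdot r'b)\in K$.
\end{proof}

\section{Relative conjugation without estimates}

Call an ideal $\my$ of a ring $B$ \emph{divisible} if it is generated by
elements $y_0,y_1,\dots$ with $y_n=y_{n+1}^2$. For every $i\ge1$, any
$f\in\my$ can then be written as $f=u^iv$ with $u,v\in\my$. Indeed, $f\in y_nB$
for some $n$, and one can take $u=y_{n+i}$, because $2^i>i$.

\begin{Lem}\label{elim}
Let $\my$ be divisible and $\alpha\in\Phi$. Then $E(\my)$ is generated by the
elements $x_\gamma(f)$ with $f\in\my$ and $\gamma\ne\alpha$.
\end{Lem}

\begin{proof}
Since $\Phi$ is irreducible of rank at least $2$, there is a root
$\gamma\ne\pm\alpha$ at an acute angle to $\alpha$. Then $\alpha-\gamma\in\Phi$.
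Let $i\ge1$ be maximal such that $\delta=\alpha-i\gamma$ is a root, so that
$N_{\gamma\delta i1}=\pm1$. Given $f\in\my$, write
$f=N_{\gamma\delta i1}u^iv$ with $u,v\in\my$. The Chevalley formula for
$[x_\gamma(u),x_\delta(v)]$ has $x_\alpha(f)$ as one of its factors. All the
other root elements on either side have parameters in $\my$ and roots
different from $\alpha$.
\end{proof}

\begin{Lem}\label{key}
Let $\my$ be a divisible ideal and $\mb$ any ideal of $B$. If $g\in G(B)$ is a
product of basic elements of level $\mb$, then
\[ [g,E(\my)]\le E(\my,\my\mb). \]
\end{Lem}

\begin{proof}
The inclusion says that $g$ conjugates $E(\my)$ into itself and acts trivially
on $E(\my)/E(\my,\my\mb)$. This property passes to products, so we may assume
that $g$ is basic. By (C), it suffices to test it on generators $x_\gamma(f)$ of
$E(\my)$.

If $g\in T(B)$, then
$[g,x_\gamma(f)]=x_\gamma\big((\gamma(g)-1)f\big)\in E(\my\mb)$. If
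$g=x_\beta(b)$, then by Lemma~\ref{elim} we need only consider
$\gamma\ne-\beta$, and $[g,x_\gamma(f)]\in E(\my\mb)$ by the Chevalley formula.
\end{proof}

\section{Mixed commutator formula: the proof}

The next lemma holds over every ring $R$.

\begin{Lem}\label{patch}
If $g\in C(R,\mb)$ and $\alpha\in\Phi$, then
$[g,x_\alpha(X)]\in E(R[X],\mb[X])$.
\end{Lem}

\begin{proof}
Put $N=E(R[X],\mb[X])$ and $J=\{c\in R\mid[g,x_\alpha(cX)]\in N\}$. The set $J$
is an additive group by (C), and the substitutions $X\mapsto rX$ show that it
is an ideal. So it suffices to prove that $J\not\subseteq\mm$ for each maximal
ideal $\mm$.

Put $S=R_\mm$ and $B=S[X,Y,Y^{1/2},Y^{1/4},\dots]$. The ideal
$\my=(Y,Y^{1/2},\dots)$ of $B$ is divisible. By Lemmas~\ref{gauss}
and~\ref{key}, the commutator $[g,x_\alpha(XY)]$ lies in $E(\my,\my\mb)$. An
expression for it in the generators of this group involves only finitely many
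powers of $Y$. Hence for some $n$, with $Z=Y^{1/n}$, we have an identity
\begin{equation}\label{word}
[g,x_\alpha(XZ^n)]=\prod_\nu{}^{u_\nu}x_{\gamma_\nu}(f_\nu)
\qquad\text{in }G(S[X,Z]).
\end{equation}
Here each $u_\nu$ is a product of root elements with parameters in $ZS[X,Z]$,
and $f_\nu\in Z\mb S[X,Z]$.

Let $s\in R\setminus\mm$ be a common denominator of the coefficients of all
these parameters, and substitute $sZ$ for $Z$. Since the parameters are
divisible by $Z$, they now lift to $ZR[X,Z]$, and the $f_\nu$ lift to
$Z\mb[X,Z]$. Thus the right hand side of \eqref{word} lifts to an element
$w(Z)\in E(R[X,Z],\mb[X,Z])$ with $w(0)=1$.

The matrices $[g,x_\alpha(s^nXZ^n)]$ and $w(Z)$ over $R[X,Z]$ agree at $Z=0$,
and they agree after localisation at $\mm$. So their difference is divisible by
$Z$ and is annihilated by some $t\in R\setminus\mm$. It therefore vanishes at
$Z=t$. This gives $[g,x_\alpha((st)^nX)]=w(t)\in N$, whence
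$(st)^n\in J\setminus\mm$.
\end{proof}

Specialising $X$ and applying (C), we obtain, for every ring $R$,
\begin{equation}\label{abs}
[C(R,\mb),E(R)]\le E(R,\mb).
\end{equation}
For $\mb=R$ this is Taddei's normality theorem. To reach Theorem~\ref{main} we
compare two specialisations instead. Only the case $\mr=R$ of the following
lemma is needed for that.

\begin{Lem}\label{compare}
Let $R$ satisfy $(*)$, let $\ma,\mb\subseteq\mr$ be ideals, and put
$H=[E(\mr,\ma),E(\mr,\mb)]\unlhd E(\mr)$. Let $u=\prod x_{\beta_i}(c_i)$ and
$u'=\prod x_{\beta_i}(c'_i)$, where $c_i,c_i'\in\mr$ are congruent modulo $\ma$.
Let $f,f'\in\mb$ be congruent modulo $\ma\mb$. Then
\[ {}^{u'}x_\gamma(f')\equiv{}^ux_\gamma(f)\pmod H. \]
\end{Lem}

\begin{proof}
By Lemma~\ref{level} we may replace $f'$ by $f$. Now $u'=vu$ with
$v\in E(\mr,\ma)$, and $v$ commutes with ${}^ux_\gamma(f)\in E(\mr,\mb)$ modulo $H$.
\end{proof}

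\begin{proof}[Proof of Theorem~\ref{main}]
Put $H=[E(R,\ma),E(R,\mb)]$. Let $g\in C(R,\mb)$, $\alpha\in\Phi$ and $a\in\ma$.
By Lemma~\ref{patch}, the element $[g,x_\alpha(X)]$ is a product of factors
${}^{u(X)}x_\gamma(f(X))$ with $u(X)\in E(R[X])$ and $f(X)\in\mb[X]$. Since
$f(a)-f(0)\in\ma\mb$, Lemma~\ref{compare} shows that the values of each factor
at $X=a$ and at $X=0$ are congruent modulo $H$. Hence
\[ [g,x_\alpha(a)]\equiv[g,x_\alpha(0)]=1\pmod H. \]
The group $E(R)$ normalises both $C(R,\mb)$ and $H$. So for $u\in E(R)$ we also
have $[g,{}^ux_\alpha(a)]={}^u[{}^{u^{-1}}g,x_\alpha(a)]\in H$. By (C) it follows
that $[C(R,\mb),E(R,\ma)]\le H$. The opposite inclusion holds because
$E(R,\mb)\le C(R,\mb)$.
\end{proof}

\section{A variation with denominators}

The localisation proof in \cite{HVZ} goes through a stronger statement,
Theorem~2 of that paper. We now derive it under $(*)$, using a generic element
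in the manner of \cite{St2}. Let $F_s\colon R\to R_s$ be the localisation
homomorphism. We take $E^L(s^{-k}R,s^{-k}\ma)$ to be the set of products of at
most $L$ elements ${}^ux_\alpha(a/s^k)$, where $a\in\ma$ and $u$ is a product of
at most $L$ root elements $x_\beta(c/s^k)$, $c\in R$.

\begin{The}\label{denom}
For given $p,k,L$ there is an $r$, depending only on these numbers and on $G$,
such that for every ring $R$ satisfying $(*)$, every $s\in R$ and all ideals
$\ma,\mb$ of $R$,
\[ \big[E^L(s^{-k}R,s^{-k}\ma),F_s(G(R,s^r\mb))\big]\le
F_s\big([E(s^pR,s^p\ma),E(s^pR,s^p\mb)]\big). \]
\end{The}

We need one more property of divisible ideals.

\begin{Lem}\label{absorb}
If $\my$ is a divisible ideal and $\mj$ any ideal of $B$, then
$E(B,\my\mj)=E(\my,\my\mj)$.
\end{Lem}

\begin{proof}
We must show that each $x=x_\beta(c)$, $c\in B$, conjugates $N=E(\my,\my\mj)$
into itself. By Lemma~\ref{key} with $\mb=B$, it normalises $E(\my)$. Let $N'$
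be the normal closure in $E(\my)$ of the elements $x_\gamma(f)$ with
$f\in\my\mj$ and $\gamma\ne-\beta$. The Chevalley formula gives ${}^xN'\le N$.

Now repeat the proof of Lemma~\ref{elim} for $\alpha=-\beta$ and $f\in\my\mj$.
One can choose $v\in\my\mj$. Then $[x_\gamma(u),x_\delta(v)]$ and all its factors
other than $x_\alpha(f)$ lie in $N'$. So $x_\alpha(f)\in N'$, and $N'=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{denom}]
Condition $(*)$ passes to quotients, so we may replace $R$ by $F_s(R)$ and
assume that $R\subseteq R_s$. Inserting trivial factors, write an element of
$E^L(s^{-k}R,s^{-k}\ma)$ as
\[ x=\prod_{i=1}^L{}^{u_i}x_{\alpha_i}(a_i/s^k),\qquad
u_i=\prod_{j=1}^Lx_{\beta_{ij}}(c_{ij}/s^k). \]
There are finitely many choices of the roots, so we may fix one.

Let $\Lambda=\mathbb Z[G]$, let $I$ be its augmentation ideal, and let
$\mathbf g\in G(\Lambda,I)$ be the generic element. Let $\mathbf x$ be the word
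$x$ with variables $X_i,W_{ij}$ in place of $a_i/s^k,c_{ij}/s^k$. For
$n=1,2,4,\dots$ put
\[ D_n=\Lambda[Y^{1/n},IY^{-1}]\subseteq\Lambda[Y^{\pm1/n}],\qquad
B=\bigcup_nD_n[X_i,W_{ij}]. \]
Let $\my$ be the divisible ideal of $B$ generated by all $Y^{1/n}$, and let
$\mj=IY^{-1}B$. Since $I\subseteq\my\mj$, inclusion \eqref{abs} and
Lemma~\ref{absorb} give
\begin{equation}\label{generic}
[\mathbf x,\mathbf g]=\prod_\nu{}^{v_\nu}x_{\gamma_\nu}(f_\nu),
\end{equation}
where the $v_\nu$ are products of root elements with parameters in $\my$, and
$f_\nu\in\my\mj$. Choose $n$ and $d$ so that all these parameters are polynomials
of degree at most $d$ in the $X_i,W_{ij}$ with coefficients in $Y^{1/n}D_n$, and
so that the coefficients of the $f_\nu$ lie in $Y^{1/n}IY^{-1}D_n$. Put
$m=2p+kd$ and $r=mn$. These choices do not involve $R$.

An element $g\in G(R,s^r\mb)$ is a homomorphism $\Lambda\to R$ taking $I$ into
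$s^r\mb$. Extend it by $Y^{1/n}\mapsto s^m$. Then $IY^{-1}$ goes into $\mb$, and
$D_n$ goes into $R$. Send $W_{ij}$ to $c_{ij}/s^k$, and consider the two further
extensions given by $X_i\mapsto a_i/s^k$ and by $X_i\mapsto0$. They take the left
hand side of \eqref{generic} to $[x,g]$ and to $1$, respectively.

By the choice of $m$, the two images of a parameter of $v_\nu$ lie in $s^{2p}R$
and are congruent modulo $s^{2p}\ma$. The two images of $f_\nu$ lie in
$s^{2p}\mb$ and are congruent modulo $s^{2p}\ma\mb$. Lemma~\ref{compare},
applied to the ideals $s^p\ma,s^p\mb\subseteq s^pR$, finishes the proof.
\end{proof}

The hypothesis in \cite[Theorem 2]{HVZ} is that $2\in R^*$ for $\Phi=\C_2,\G_2$.
This implies $(*)$ in all types except $\C_l$, $l\ge3$. For that type no
condition is stated there, but one is needed for the adjoint group, already
when $s=1$.

To see this, take $R=\mathbb F_2[a,b]/(a^2,b^2)$, $\ma=aR$, $\mb=bR$, and a long
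simple root $\alpha$. The adjoint torus contains an $h\in G(R,\mb)$ with
$\alpha(h)=1+b$, and $[h,x_\alpha(a)]=x_\alpha(ab)$. On the other hand, in
$\Sp(2l,R)$ every element of $[E(R,\ma),E(R,\mb)]$ has the form $1+abM$, where
$M$ is a sum of brackets in $\mathfrak{sp}(2l,\mathbb F_2)$. Such brackets have
no long root components, since the relevant structure constants are even. So
$x_\alpha(ab)$ is not in this subgroup, even up to a scalar factor.

\section{Where next?}

For simply connected groups of type $\C_l$, $l\ge3$, the statement of
\cite[Theorem 2]{HVZ} also includes rings that violate $(*)$.
Theorem~\ref{denom} does not cover that case, which lies outside the
hypotheses of Theorem~\ref{main}. It would require the levels of long and short
roots to be recorded separately.

\begin{prob}
Extend Lemmas~\ref{key} and~\ref{compare} to relative subgroups defined by
admissible pairs.
\end{prob}

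Lemmas~\ref{elim} and~\ref{key} use very little about root elements, which
suggests a second question.

\begin{prob}
Can divisible ideals replace pro-rings in the treatment of locally isotropic
reductive groups in \cite{Vo2}?
\end{prob}

\end{document}
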